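# Leptogenesis in left–right symmetric theories: exact solution for a top-dominated Dirac matrix and the sign of the asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In left–right symmetric theories whose Dirac mass matrix is dominated by the top quark, the baryon asymmetry has been related to the light neutrino parameters, and large solar mixing was found to require fine-tuned phases. The relation contains, however, a phase that is invisible at low energy. We obtain the heavy neutrino masses and decay asymmetries of this model in closed form. When the top contribution exceeds the light neutrino masses, the top mass and the hidden phase both drop out, and $Y_B=(v_R/v_L)F(m_\nu)$ with an explicit function $F$. For a hierarchical spectrum the sign of $Y_B$ is fixed by one Majorana phase. The observed value is reached for $v_R/v_L\sim10^{22}$ with no tuning of the low energy phases, at the price of a cancellation of a few percent in one matrix element. With the up and charm masses included, the top still decouples in all eight solutions of the see–saw equation. The charm adds an asymmetry in the muon flavor, which we compute to first order and bound.

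## 1 Introduction

The Standard Model does not account for the baryon-to-entropy ratio of the universe [1],

$$Y_B^{\rm obs}=8.7\cdot10^{-11}.\tag{1}$$

In leptogenesis [2], the decays of heavy Majorana neutrinos create a lepton asymmetry, which sphalerons partly convert into baryons. The same particles give mass to the light neutrinos. One may therefore ask whether neutrino data determine $Y_B$, and in particular its sign.

Joshipura, Paschos and Rodejohann [3] studied this question in a left–right symmetric model, keeping only the top mass in the Dirac matrix. At $v_R=10^{15}$ GeV they found that the large mixing angle (LMA) solution overproduces baryons unless three phases are finely tuned. LMA has since been established.

The see–saw equation of such models was later shown to have eight solutions [4, 5]. Numerical studies found successful leptogenesis for several of them [6, 7], with an asymmetry that depends on additional high energy phases. For the top-dominated Dirac matrix, a closed formula is known when the triplet is the lightest heavy state and dominates $m_\nu$ [8].

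In this article we solve the model of [3] for any relative size of the two see–saw terms, including the triplet loop that was omitted there. We show that the high energy phase, which was implicitly fixed in [3], disappears at the scale selected by Eq. (1). This leaves a closed relation between $Y_B$ and $m_\nu$, and a law for the sign.

Section 2 collects the standard formulae that we use. Section 3 defines the model and Section 4 the low energy input. The solution is derived in Section 5. In Section 6 we apply it to LMA, examine the charm quark and compare with other work. Section 7 concludes.

## 2 See–saw mechanism and decay asymmetries

In the charged lepton mass basis the mass terms are

$$-\mathcal L=\overline{\nu_L}\,m_D N_R+\tfrac12\overline{N_R^c}\,M_RN_R+\tfrac12\overline{\nu_L}\,m_L\nu_L^c+{\rm h.c.},$$

where $m_L$ comes from a triplet of mass $M_\Delta$. They give

$$m_\nu=m_L-m_DM_R^{-1}m_D^T=U\,{\rm diag}(m_1,m_2,m_3)\,U^T ,\tag{2}$$

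with $U$ the lepton mixing matrix. In the mass basis of the $N_i$, the $B-L$ produced per decay is [9, 10]

$$\varepsilon_i=\frac{3M_i}{16\pi v^2(m_D^\dagger m_D)_{ii}}\,{\rm Im}\Big[\sum_{j\ne i}\xi\Big(\frac{M_j^2}{M_i^2}\Big)\frac{(m_D^\dagger m_D)^2_{ij}}{M_j}-g\Big(\frac{M_\Delta^2}{M_i^2}\Big)(m_D^\dagger m_Lm_D^*)_{ii}\Big].\tag{3}$$

Here $v=174$ GeV and

$$\xi(y)=\tfrac23y\Big[(1+y)\ln(1+1/y)-1+\frac1{y-1}\Big],\qquad g(y)=2y\,[1-y\ln(1+1/y)].$$

Both functions are $1+O(1/y)$ for large $y$. The quantity $(1+y)\ln(1+1/y)-1$ is positive and below $1/(2y)$, and for $y>1$ it exceeds $1/(2y)-1/(6y^2)$. Hence, for $y>1$,

$$1<\xi(y)<1+\frac{2}{3(y-1)},\qquad -\frac2{3(y-1)}<\xi(1/y)<\frac13 .\tag{4}$$

Define $K_i=(m_D^\dagger m_D)_{ii}/(M_im_*)$ with $m_*=1.08$ meV. If $N_1$ and $N_2$ couple to one flavor, with $K_i\gtrsim5$ and $M_2\gtrsim3M_1$, the Boltzmann equations for decays and inverse decays have the standard approximate solution [11]

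$$Y_B=1.38\cdot10^{-3}\left[\varepsilon_1\kappa(K_1)+\varepsilon_2\kappa(K_2)\,e^{-3\pi K_1/8}\right],\tag{5}$$

$$\kappa(K)=\frac{2\,(1-e^{-Kz_B/2})}{Kz_B},\qquad z_B=2+4K^{0.13}e^{-2.5/K}.$$

We assume $M_\Delta\gtrsim M_3$, and that the universe was never hot enough to produce $N_3$ or the triplet. Spectator processes, scatterings and the running of $m_\nu$ are neglected, so the normalization of Eq. (5) has the usual uncertainty of order one. The $\Delta L=2$ wash-out [11] is below one percent at the masses found in Section 6.

## 3 Left–right symmetric models

Left–right symmetry gives $m_L=fv_L$ and $M_R=fv_R$ with a common matrix $f$, and $v_Lv_R=\gamma M_W^2$ with $\gamma$ of order one [12]. We take $v_L,v_R>0$ and $m_D$ symmetric, and define

$$r=v_R/v_L,\qquad X=fv_L,\qquad D=m_D/\sqrt r .$$

Equation (2) becomes

$$m_\nu=X-DX^{-1}D .\tag{6}$$

The model of [3] is

$$D={\rm diag}(0,0,d),\qquad d=m_te^{i\theta}/\sqrt r .\tag{7}$$

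The phase $\theta$ cannot be removed. A rephasing of the third generation that preserves $m_L\propto M_R$ multiplies $d$ and $m_{\tau\tau}\equiv(m_\nu)_{\tau\tau}$ by the same factor, so $\arg(d/m_{\tau\tau})$ is physical [4, 6]. Setting $\theta=0$ in a chosen parameterization of $U$ is thus an additional assumption.

Write $X=\sum_ix_iu_iu_i^T$ with orthonormal $u_i$ and $0<x_1<x_2<x_3$. Then $M_i=rx_i$, and $N_i$ couples only to the $\tau$ doublet, with Dirac mass $\sqrt r\,d\,u_{3i}^*$. Its contribution to $m_{\tau\tau}$ is $-\sigma_i$, where

$$\sigma_i=d^2u_{3i}^{*2}/x_i,\qquad K_i=|\sigma_i|/m_* .\tag{8}$$

Equation (3) reduces to

$$\varepsilon_i=\frac{3M_i}{16\pi v^2}\,{\rm Im}\Big[\frac{\sigma_i^*}{|\sigma_i|}\Big(\sum_{j\neq i}\xi(M_j^2/M_i^2)\,\sigma_j-g(M_\Delta^2/M_i^2)\,X_{33}\Big)\Big].\tag{9}$$

No $e$ or $\mu$ asymmetry is produced, so a one-flavor treatment applies. It remains to find the $x_i$ and $\sigma_i$.

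## 4 Low energy input

We separate the $\tau$ flavor,

$$m_\nu=\begin{pmatrix}B&c\\c^T&m_{\tau\tau}\end{pmatrix},\qquad a=m_{\tau\tau}-c^TB^{-1}c=\frac{\det m_\nu}{\det B},$$

and write $B=\sum_ib_ip_ip_i^T$ with orthonormal $p_i$. We assume $0<b_1<b_2$. With

$$t_k=|U_{\tau k}|^2,\qquad w_k=m_kU_{\tau k}^2,$$

one has $m_{\tau\tau}=\sum_kw_k$. The trace of $BB^\dagger$ and the cofactor formula for $\det B$ give

$$b_1^2+b_2^2=\sum_km_k^2(1-2t_k)+|m_{\tau\tau}|^2,\qquad b_1b_2=\Big|\sum_kU_{\tau k}^2\prod_{l\ne k}m_l\Big| .\tag{10}$$

For real $\lambda$ we define

$$P(\lambda)=\prod_k(\lambda-m_k^2),\qquad Q(\lambda)=(\lambda-b_1^2)(\lambda-b_2^2),\qquad R(\lambda)=\sum_kw_k\prod_{l\ne k}(\lambda-m_l^2).\tag{11}$$

Since $R(0)=|\det m_\nu|^2/a^*$ and $Q(0)=|\det m_\nu|^2/|a|^2$, we have $a=R(0)/Q(0)$. This extends to $a=0$ by continuity. All these quantities depend only on the masses and on the $\tau$ row of $U$.

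For numbers we use the hierarchical scheme of [3], with $m_1=0$ and $\theta_{23}=\pi/4$. The other parameters are rounded from [13]:

$$m_2^2=75\ {\rm meV}^2,\quad m_3^2=2500\ {\rm meV}^2,\quad\sin^2\theta_{12}=0.31,\quad\sin^2\theta_{13}=0.022 .\tag{12}$$

They give $t_1=0.1626-0.0686\cos\delta$, $t_3=0.489$, $|w_3|=24.45$ meV and $2.42<|w_2|/{\rm meV}<3.62$. We define the rephasing invariant Majorana phase

$$\phi=\arg\left(U_{\tau2}^2U_{\tau3}^{*2}\right).\tag{13}$$

Equation (10) then reads

$$b_1^2+b_2^2=m_2^2(1-t_2)^2+m_3^2(1-t_3)^2+2|w_2w_3|\cos\phi,\qquad b_1b_2=m_2m_3t_1 .$$

For all $\delta$ and $\phi$, the first expression lies between 501 and 855 meV², and the second between 40.6 and 100.2 meV². Therefore

$$1.38<b_1/{\rm meV}<4.6,\qquad21.9<b_2/{\rm meV}<29.3 .\tag{14}$$

## 5 Determination of $f$ and the baryon asymmetry

By Eqs. (6) and (7), $X$ differs from $m_\nu$ only in the entry $X_{33}=m_{\tau\tau}+s$, where $s=d^2(X^{-1})_{33}=\sum_i\sigma_i$. Since $(X^{-1})_{33}=1/(a+s)$,

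$$s(s+a)=d^2 .\tag{15}$$

This is the rank one case of the equations in [4, 5]. The approximation $s=\pm d$ of [3] is exact for $m_1=0$.

We now diagonalize $X$ by a resolvent argument, similar to the one behind the eigenvector–eigenvalue identity for Hermitian matrices [14]. Consider

$$H=\begin{pmatrix}0&m_\nu\\m_\nu^*&0\end{pmatrix},$$

and let $G$ be the $2\times2$ submatrix of $(x-H)^{-1}$ on the two $\tau$ indices. Put $\lambda=x^2$ and $T(\lambda)=\sum_kt_k\prod_{l\ne k}(\lambda-m_l^2)$. Inserting Eq. (2) gives

$$G=\frac1P\begin{pmatrix}xT&R\\R^*&xT\end{pmatrix}.$$

By Jacobi's identity for complementary minors, $\det G=Q/P$. Hence

$$PQ=\lambda T^2-|R|^2,\qquad G^{-1}=\frac1Q\begin{pmatrix}xT&-R\\-R^*&xT\end{pmatrix}.\tag{16}$$

The matrix $G^{-1}$ is a Schur complement of $x-H$. The shift $m_{\tau\tau}\to m_{\tau\tau}+s$ therefore only subtracts $s$ and $s^*$ from its off-diagonal entries.

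Equation (16) also holds for $X$, which has the same block $B$ and so the same $Q$. Comparing the two versions, we see that $T$ is unchanged and that $R$ is replaced by $R_s=R+sQ$. The first relation in (16) then gives $P_s(\lambda)\equiv\det(\lambda-XX^\dagger)$ as

$$P_s=P-2\,{\rm Re}(s^*R)-|s|^2Q .\tag{17}$$

Its roots are $\lambda_i=x_i^2$. The residue of $R_s/P_s$ at $\lambda_i$ is $x_iu_{3i}^2$, so Eq. (8) gives $\sigma_i=d^2R_s^*(\lambda_i)/[\lambda_iP_s'(\lambda_i)]$. At a root, Eq. (17) says that $sR_s^*=P-s^*R$. With Eq. (15) we obtain

$$M_i=r\sqrt{\lambda_i},\qquad\sigma_i=(a+s)\,\frac{P(\lambda_i)-s^*R(\lambda_i)}{\lambda_i\,P_s'(\lambda_i)} .\tag{18}$$

Equations (9), (15), (17) and (18) solve the model exactly, for any light spectrum and any $v_R$. Only a quadratic and a cubic equation are involved.

For $|d|\lesssim m_3$ the result depends on $\theta$, but the heavy neutrinos are then very heavy. To see this, write

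$$X^{-1}=(B^{-1}\oplus0)+\frac{nn^T}{a+s},\qquad n=(-B^{-1}c,\,1).$$

For $m_1=0$ the vector $n$ is the null vector of $m_\nu$, so $|n|^2=1/t_1$. Taking norms gives $1/x_1\le1/b_1+1/(t_1|d|)$, that is

$$M_1\ge\frac{m_t^2}{|d|^2/b_1+|d|/t_1}.\tag{19}$$

The choice of [3] ($v_R=10^{15}$ GeV, $\gamma=1$, $m_t=175$ GeV) has $|d|=14$ meV. With the LMA values (12) it implies $M_1>10^{14}$ GeV, at least a thousand times the masses found in the table below. Conversely, for a running mass $m_t=90$ GeV, $M_1<10^{12}$ GeV requires $|d|\gtrsim0.1$ eV.

We therefore take $|d|$ large at fixed $m_\nu$. Then $s=\pm d+O(a)$, and $P_s/|s|^2=-Q+O(1/|d|)$. Two roots tend to $b_1^2$ and $b_2^2$, while $x_3\simeq|d|$. In Eq. (18) the factor $(a+s)s^*$ cancels against $|s|^2$ in $P_s'$. For either root of Eq. (15) we find

$$M_i=rb_i,\qquad\sigma_1=\frac{R(b_1^2)}{b_1^2(b_1^2-b_2^2)},\qquad\sigma_2=\frac{R(b_2^2)}{b_2^2(b_2^2-b_1^2)},\tag{20}$$

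with corrections to $M_i/r$ and $\sigma_i$ of order $1/|d|$. The numbers $a,\sigma_1,\sigma_2$ are the residues of $R/(\lambda Q)$, so

$$a+\sigma_1+\sigma_2=m_{\tau\tau}.\tag{21}$$

The limit has a simple interpretation. The third row of $Xu_i^*=x_iu_i$ shows that $u_i\to(p_i,0)$ and $d\,u_{3i}^*\to\mp c_i$, where $c_i=p_i^\dagger c$. Thus

$$\sigma_i=c_i^2/b_i .\tag{22}$$

The mixing of the two lighter states with the third generation falls as $1/d$. It compensates both the modulus and the phase of the top coupling.

In Eq. (9) the terms $\xi\sigma_3$ and $gX_{33}$ are each of order $d$, so the triplet loop is essential. For $i=1,2$ both loop functions equal one up to terms of order $b_i^2/|d|^2$. Hence

$$gX_{33}-\xi\sigma_3=m_{\tau\tau}+\sigma_1+\sigma_2+O(1/|d|).$$

Using Eq. (21), we arrive at our main formula, valid for $\{i,j\}=\{1,2\}$ and $\sigma_i\neq0$:

$$\boxed{\ \varepsilon_i=\frac{v_R}{v_L}\,\frac{3b_i}{16\pi v^2}\,{\rm Im}\left[\frac{\sigma_i}{|\sigma_i|}\Big(\big(2-\xi(b_j^2/b_i^2)\big)\sigma_j+a\Big)^*\right]\ }\tag{23}$$

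Here $b_i$ and $\sigma_i$ are given by Eqs. (10) and (20). The top mass, the phase $\theta$, the triplet mass and the choice of root have all disappeared.

The Boltzmann equations are linear in the $\varepsilon_i$. Otherwise they involve only $K_1$, $K_2$ and $M_2/M_1$, which are now functions of $m_\nu$. Consequently

$$Y_B=\frac{v_R}{v_L}\,F(m_\nu),\qquad F(m_\nu^*)=-F(m_\nu),\tag{24}$$

for either mass ordering and any lightest mass. Where Eq. (5) applies, it gives $F$ explicitly.

The decoupling of the top is not restricted to a Dirac matrix of rank one. Let $D=D_0\oplus d$, with $D_0$ any symmetric $2\times2$ matrix, and write

$$X=\begin{pmatrix}Z&h\\h^T&d/\eta\end{pmatrix},\qquad S=Z-\frac\eta d\,hh^T .$$

Block inversion turns Eq. (6) into

$$B=Z-D_0S^{-1}D_0,\qquad c=h+\eta D_0S^{-1}h,\qquad1-\eta^2=\frac\eta d\left(m_{\tau\tau}+\eta^2h^TS^{-1}h\right).\tag{25}$$

At $1/d=0$ we have $\eta=\pm1$, and $Z$ solves the two-generation equation $B=Z-D_0Z^{-1}D_0$. Moreover $h=(1+\eta J)^{-1}c$ with $J=D_0Z^{-1}$. This inverse exists because $B=(1-J^2)Z$ is invertible.

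The Jacobian in $(\eta,Z,h)$ is block triangular. Its diagonal blocks are $-2\eta$, the map $\delta Z\mapsto\delta Z+J\,\delta Z\,J^T$, and $1+\eta J$. It is invertible unless a product of two eigenvalues of $J$, possibly equal ones, is $-1$. Apart from this exceptional case, the implicit function theorem continues each limiting solution analytically in $1/d$. Generically there are four matrices $Z$, so we obtain all eight solutions of [4].

Let $Z=\sum_i\tilde b_i\tilde p_i\tilde p_i^T$ with $\tilde b_1\neq\tilde b_2$. The argument leading to Eq. (22) gives, after multiplying $N_i$ by $-\eta$,

$$M_i=r\tilde b_i,\qquad(m_D)_{\alpha i}=-\sqrt r\,\eta\,(D_0\tilde p_i^*)_\alpha\quad(\alpha=e,\mu),\qquad(m_D)_{\tau i}=\sqrt r\,\tilde p_i^\dagger(1+\eta J)^{-1}c .\tag{26}$$

Thus the top mass and its phase drop out of the masses and couplings of $N_1$ and $N_2$ in all eight solutions.

## 6 Results

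We return to the model (7) and set $m_1=0$. Then $a=0$, and Eq. (20) gives

$$\sigma_1=\frac{w_2(m_3^2-b_1^2)+w_3(m_2^2-b_1^2)}{b_2^2-b_1^2}.$$

Since $\sigma_1+\sigma_2=w_2+w_3$, it follows that

$$(b_2^2-b_1^2)\,{\rm Im}(\sigma_1\sigma_2^*)=(m_3^2-m_2^2)\,|w_2w_3|\sin\phi .\tag{27}$$

With $y=b_2^2/b_1^2$, Eq. (23) becomes

$$\varepsilon_1=\frac{3M_1m_{\rm eff}}{16\pi v^2},\qquad m_{\rm eff}=\frac{(2-\xi(y))\,(m_3^2-m_2^2)\,|w_2w_3|\,\sin\phi}{|w_2(m_3^2-b_1^2)+w_3(m_2^2-b_1^2)|}.\tag{28}$$

For the input (12), Eqs. (4) and (14) give $y>22$ and $1<\xi(y)<1.032$. Applying the triangle inequality to the denominator, we find

$$17.5<\frac{m_{\rm eff}}{{\rm meV}\cdot\sin\phi}<34.5$$

for all phases.

Next we check that $N_2$ cannot reverse the sign. Equation (22) and $|B^{-1}c|^2=1/t_1-1$ give two sum rules,

$$b_1|\sigma_1|+b_2|\sigma_2|=|c|^2,\qquad b_2|\sigma_1|+b_1|\sigma_2|=m_2m_3(1-t_1).$$

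Here $|c|^2=\sum_km_k^2t_k-|m_{\tau\tau}|^2$ lies between 455 and 820 meV². The second right-hand side lies between 332 and 393 meV². With Eq. (14) we obtain first $|\sigma_2|<37.5$ meV and $|\sigma_1|<18$ meV, and then $|\sigma_1|>5.4$ meV and $|\sigma_2|>12.7$ meV. Hence $5<K_1<16.7$ and $K_2>11.7$, so Eq. (5) applies. Furthermore,

$$\left|\frac{\varepsilon_2}{\varepsilon_1}\right|=\frac{b_2|\sigma_1|}{b_1|\sigma_2|}\,\frac{2-\xi(1/y)}{2-\xi(y)}<48 .$$

Both $\kappa(K)$ and $e^{-3\pi K/8}/\kappa(K)$ decrease for $K\ge5$. The second term of Eq. (5), relative to the first, is therefore smaller than

$$48\,\frac{\kappa(11.7)}{\kappa(5)}\,e^{-15\pi/8}<0.05 .$$

We conclude that in the large $|d|$ limit, for every Dirac phase and every value of $\theta$,

$$\boxed{\ {\rm sign}\,Y_B={\rm sign}\ {\rm Im}\left(U_{\tau2}^2U_{\tau3}^{*2}\right)\ }\tag{29}$$

In the parameterization of $U$ used in [3],

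$$\phi=2(\alpha-\beta-\delta)+2\arg\left(1+\tan\theta_{12}\cot\theta_{23}\sin\theta_{13}\,e^{i\delta}\right).$$

Once $\delta$ is known, Eq. (29) confines the phase $2(\alpha-\beta)$ of neutrinoless double beta decay to a half circle.

Inserting the same bounds into Eq. (5) and imposing Eq. (1), we find

$$1\cdot10^{10}\ {\rm GeV}<M_1\sin\phi<1.2\cdot10^{11}\ {\rm GeV}.\tag{30}$$

The table lists values obtained directly from Eqs. (5), (10) and (28), with $m_t=90$ GeV. Masses $b_i$ and $m_{\rm eff}$ are in meV.

| $\delta$ | $\phi$ | $b_1$ | $b_2$ | $K_1$ | $m_{\rm eff}$ | $M_1/10^{10}$ GeV | $r/10^{22}$ | $\lvert d\rvert$/eV |
|---|---|---|---|---|---|---|---|---|
| $\pm\pi/2$ | $\pi/6$ | 2.48 | 28.4 | 10.4 | 9.9 | 10.6 | 4.3 | 0.44 |
| $\pm\pi/2$ | $\pi/2$ | 2.71 | 26.0 | 10.6 | 23.1 | 4.6 | 1.7 | 0.69 |
| $\pm\pi/2$ | $5\pi/6$ | 3.01 | 23.4 | 10.6 | 14.4 | 7.4 | 2.5 | 0.57 |
| $0$ | $\pi/2$ | 1.57 | 26.0 | 12.6 | 23.3 | 5.7 | 3.6 | 0.47 |
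| $\pi$ | $\pi/2$ | 3.85 | 26.0 | 8.7 | 22.9 | 3.6 | 0.94 | 0.93 |

LMA thus works for any $\delta$ and for $\sin\phi$ positive and of order one. The scale is $v_R=\sqrt{\gamma r}\,M_W\simeq(0.8\text{–}1.7)\cdot10^{13}\sqrt\gamma$ GeV, and $|f_{33}|\simeq1.1/\sqrt\gamma$. In every row $|d|\gg m_3$, so the limit is self-consistent. The price is that the two see–saw terms cancel in $m_{\tau\tau}$ to $|m_{\tau\tau}/d|\simeq3$–$6\%$. Such cancellations are familiar from [4, 5, 6].

The effect of finite $d$ can be displayed exactly for the leading part of $\varepsilon_1$. Setting $\xi=g=1$ in Eq. (9) makes $\varepsilon_1$ a positive multiple of ${\rm Im}(\sigma_1m_{\tau\tau}^*)$. For $m_1=0$ and any $d$, Eq. (18) gives

$${\rm Im}(\sigma_1m_{\tau\tau}^*)=\frac{|d|^2}{P_s'(\lambda_1)}\Big[(m_3^2-m_2^2)|w_2w_3|\sin\phi-(m_2^2-\lambda_1)(m_3^2-\lambda_1)\,{\rm Im}\frac{m_{\tau\tau}}{s}\Big].\tag{31}$$

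Here $P_s'(\lambda_1)>0$. Also $\lambda_1\le m_2^2$ by Weyl's inequality, because $X-m_\nu$ has rank one. The term containing $\theta$ therefore cannot change the sign of (31) as long as $|\sin\phi|>36\ {\rm meV}/|d|$. This threshold is below 0.1 for the scales in the table.

Equations (23), (24) and (27)–(31) refer to the Dirac matrix (7). A second Dirac mass $m_c$ matters more than the ratio $m_c/m_t$ suggests, because it feeds a flavor that is only weakly washed out. Such flavor effects were found numerically in [7].

To quantify this, take $D_0={\rm diag}(0,d_c)$ with $|d_c|=m_c/\sqrt r$, and the solution $Z=B+O(d_c^2)$. The operator generated by $N_3$ and the triplet has $\mu\tau$ element $m_{\mu\tau}+O(d_c)$. Exchange of $N_1$ or $N_2$ contributes to the muon asymmetry only at second order. The flavored form of Eq. (3) [15], together with Eq. (26), then gives

$$\varepsilon_{i\mu}=\eta\,\frac{3M_i}{16\pi v^2}\,{\rm Im}\frac{d_c^*\,p_{\mu i}\,m_{\mu\tau}}{c_i}+O(d_c^2),\qquad K_{i\mu}=\frac{m_c^2|p_{\mu i}|^2}{M_im_*}.\tag{32}$$

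This term depends on the phase of $d_c$. It has opposite signs for the two solutions $\eta=\pm1$.

We can bound its effect if the initial abundance $N$ of each heavy neutrino vanishes. We treat the two flavors as uncoupled. Let $z=M_i/T$, $N_{\rm eq}=z^2\mathcal K_2(z)/2$ and $W=-K_{i\mu}zN_{\rm eq}'/2$. An integration by parts gives the efficiency

$$\kappa_{i\mu}=\int NW\exp\Big(-\int_z^\infty W\Big)\,dz .$$

We use $N\lesssim N_{\rm eq}$, which holds up to $O(1/K_i)$. The Cauchy–Schwarz inequality, $N_{\rm eq}\le1$ and $\int N_{\rm eq}^2\,dz=1.52$ then give

$$\kappa_{i\mu}^2\le\frac12\int N^2W\,dz\lesssim\frac{K_{i\mu}}{12}\int N_{\rm eq}^3\,dz<0.127\,K_{i\mu}.$$

Later wash-out can only reduce each term. To first order in the decay asymmetries, the muon contribution therefore obeys

$$|Y_B^\mu|\lesssim1.38\cdot10^{-3}\cdot0.36\;\frac{3m_c^2}{16\pi v^2}\,\frac{|m_{\mu\tau}|}{m_*}\sum_{i=1,2}\frac{|p_{\mu i}|^2}{\sqrt{K_i}} .\tag{33}$$

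This bound does not depend on $v_R$. With $|m_{\mu\tau}|<27.5$ meV and $K_i>5$ it gives $|Y_B^\mu|/Y_B^{\rm obs}\lesssim(m_c/88\ {\rm MeV})^2$. The sign law is thus safe if the second Dirac mass is well below 90 MeV.

For the running charm mass, $m_c\simeq0.3$ GeV, the bound gives no such guarantee, and we do not claim Eq. (29) in general. The same caution applies if gauge interactions thermalize the $N_i$ early, since then $\kappa_{i\mu}$ can be of order one.

The situation improves if reheating is too low to produce $N_2$. Only $i=1$ then remains in Eq. (33), and $B p_1^*=b_1p_1$ implies $|p_{\mu1}|\le|m_{e\mu}|/(|m_{\mu\mu}|-b_1)$. In the last row of the table, $|m_{e\mu}|$, $|m_{\mu\mu}|$ and $|m_{\mu\tau}|$ are 6.0, 24.7 and 24.6 meV. This gives $|Y_B^\mu|\lesssim0.7\,Y_B^{\rm obs}$ even for $m_c=0.3$ GeV. As in [3], mixing in the Dirac matrix has been neglected.

It is useful to compare with other links between $Y_B$ and low energy data. Without a triplet, the phases of a diagonal Dirac matrix are unphysical, and $Y_B$ is a known function of $m_\nu$ [16]. A recent scan of such models found the observed value only near a degeneracy of two heavy neutrinos [17]. Sign relations have also been obtained from texture zeros [18]. In left–right models, parity together with conditions on the right-handed mixing has been used to eliminate high energy phases [19].

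The closest work is [8], which uses the same Dirac matrix with a real entry, but treats triplet decays with a small type I term. The exact reconstructions of $f$ in [4, 5] were combined with mostly numerical treatments of leptogenesis [5, 6, 7]. To our knowledge, the closed solution (18), the disappearance of the top phase in (23) and (26), and the sign law (29) have not been given before. They involve no assumption on $\theta$.

## 7 Conclusion

We have solved the top-dominated left–right see–saw model exactly. When the top term is large, as the observed asymmetry requires for the hierarchical spectrum with generic phases, its size and phase cancel against the right-handed mixing. The baryon asymmetry is then $v_R/v_L$ times an explicit function of the light masses and the $\tau$ row of the mixing matrix.

For $m_1\to0$ the sign of the asymmetry is that of ${\rm Im}(U_{\tau2}^2U_{\tau3}^{*2})$. LMA gives the observed value at $v_R\sim10^{13}$ GeV without tuned low energy phases, but with a cancellation of a few percent in $m_{\tau\tau}$. The top decouples in all eight solutions for a full diagonal Dirac matrix. The sign law requires in addition that the muon asymmetry (32) be small.
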